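\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Nul}{{\mathcal N}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Dispersive bounds for the three-dimensional Schr\"odinger equation
under optimal size conditions on the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $H=-\Delta+V$ in three dimensions we prove the kernel bound
$|e^{itH}P_{ac}(x,y)|\les|t|^{-3/2}e^{C(N(x)+N(y))}$, where $N$ is the
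Newtonian potential of $|V|$. We assume that zero energy is regular, and that
$|V|$ has form bound less than one once a bounded, compactly supported part is
removed. Nothing is assumed about positive energies. In particular the
$L^1\to L^\infty$ estimate holds for every such potential of finite global Kato
norm. Conversely, if a function $W\ge0$ violates either the form condition or the
Kato condition, then that estimate fails for some $|V|\le W$ with regular zero
energy. This determines the weakest possible hypothesis on $|V|$.
\end{abstract}

\section{Introduction}

Free Schr\"odinger waves in $\R^3$ with integrable data decay uniformly at the
rate $|t|^{-3/2}$, because the kernel of $e^{-it\Delta}$ has constant modulus
$(4\pi|t|)^{-3/2}$. Goldberg~\cite{G1} proved the corresponding bound
\begin{equation}\label{eq:disp}
\big\|e^{itH}P_{ac}(H)\big\|_{1\to\infty}\les|t|^{-\frac32}
\end{equation}
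for $H=-\Delta+V$ when $V\in L^p\cap L^q$, $p<\frac32<q$, and zero is neither an
eigenvalue nor a resonance. Our aim is to find exactly how large $|V|$ may be in
such a theorem, and what remains true past that point. All potentials will be real
and locally integrable. We measure their size by
\begin{align*}
N_V(x)&=\int_{\R^3}\frac{|V(y)|}{|x-y|}\,dy, &\|V\|_\K&=\sup_xN_V(x),\\
b(V)&=\sup_{0\ne u\in C_c^\infty}\frac{\int|V||u|^2}{\int|\nabla u|^2},
&\beta(V)&=\inf_{V_1}b(V-V_1),
\end{align*}
where $V_1$ ranges over bounded functions of compact support. Thus $\|V\|_\K$ is
the global Kato norm and $\beta(V)$ is an essential form bound. When
$\beta(V)<1$, the operator $H$ is defined as a form sum on $H^1(\R^3)$.

\begin{theorem}\label{thm:main}
Let $\la x\ra^{-1}V\in L^1(\R^3)$ and $\beta(V)<1$. Suppose that $H$ has no
eigenvalue or resonance at zero. Then $I-P_{ac}(H)$ has finite rank, and there is
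a constant $C$ such that the kernel of the propagator satisfies
\begin{equation}\label{eq:main}
\big|e^{itH}P_{ac}(H)(x,y)\big|\le C|t|^{-\frac32}e^{C(N_V(x)+N_V(y))}
\end{equation}
almost everywhere, for each $t\neq0$. In particular \eqref{eq:disp} holds if
$\|V\|_\K<\infty$.
\end{theorem}

Resonances are defined in Section~\ref{sec:low}. The first hypothesis says only
that $N_V$ is not identically infinite. As for the second, Schur's test and
Sobolev's inequality give $b(V)\le\|V\|_\K/4\pi$ and $b(V)\les\|V\|_{3/2}$. Hence
$\beta$ vanishes on $L^{3/2}$, and also on the closure $\K_0$ of the bounded,
compactly supported functions in the Kato norm.

The estimate \eqref{eq:disp} goes back to Journ\'e, Soffer and Sogge~\cite{JSS},
whose assumptions were relaxed in \cite{Y}, \cite{GS} and \cite{G1}. Rodnianski
and Schlag~\cite{RS} treated small potentials, with $\|V\|_\K<4\pi$. The closest
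earlier result is due to Beceanu and Goldberg~\cite{BG1}, who proved
\eqref{eq:disp} for $V\in\K_0$ when $H$ has no eigenvalues or resonances anywhere
in $[0,\infty)$. They later showed that positive resonances do not occur in
$\K_0$, and that positive eigenvalues are discrete~\cite{BG2}. Zero-energy
eigenvalues and singular measures, which we do not consider, are treated in
\cite{G2} and \cite{G3}. Weighted bounds for the exact inverse-square potential
appear in \cite{FFFP}.

Theorem~\ref{thm:main} gives \eqref{eq:disp} for every potential within distance
less than $4\pi$ of $\K_0$, with a spectral assumption at zero only. It also gives
\eqref{eq:disp} for potentials in $L^{3/2}$ of finite Kato norm, and these can be
arbitrarily far from $\K_0$. An example is a widely spaced sum of the functions
$aj^{-3}|x-x_j|^{-2}\one_{\{1<|x-x_j|<\exp j^3\}}$, each of which has Kato norm
$4\pi|a|$. The bound \eqref{eq:main} reaches beyond the Kato class. It allows
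singularities of size $a|x|^{-2}$ with $a<\frac14$, and it retains the full decay
rate at the endpoint $q=\frac32$ of Goldberg's theorem
(Corollary~\ref{cor:endpoint}).

The weight in \eqref{eq:main} is optimal up to the constant in the exponent; see
Proposition~\ref{prop:attractive}. The two size conditions for \eqref{eq:disp}
are optimal in the following strong sense.

\begin{theorem}\label{thm:iff}
Let $0\le W\in L^1_{loc}(\R^3)$. If
\begin{equation}\label{eq:cond}
\|W\|_\K<\infty\qquad\text{and}\qquad\beta(W)<1,
\end{equation}
then \eqref{eq:disp} holds for every $V$ with $|V|\le W$ for which zero is neither
an eigenvalue nor a resonance. If \eqref{eq:cond} fails, then there is a $V$ with
$-W\le V\le0$ and $b(V)\le1$ such that $H$ is purely absolutely continuous, zero
is neither an eigenvalue nor a resonance, and \eqref{eq:disp} is false.
\end{theorem}

If $V\le0$ and $b(V)=1$, then $H$ means the strong resolvent limit of
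$-\Delta+\theta V$ as $\theta\uparrow1$. This limit exists, and it is the usual
form sum whenever the form is closable~\cite{Si}.

Goldberg suggested in \cite{G1} that finiteness of $\|V\|_\K$ might be enough for
\eqref{eq:disp}. By Theorem~\ref{thm:iff}, the condition $\beta<1$ is exactly what
must be added. One might hope to raise the threshold $1$ by assuming more about
zero energy. Our last result shows that the natural ways of doing so fail.

\begin{theorem}\label{thm:wire}
For each $\eps>0$ there is a smooth $V$, belonging to $L^q$ for all $q>\frac32$,
with $\beta(V)\le\|V\|_\K/4\pi<1+\eps$ and the following properties. The operator
$I+V(-\Delta)^{-1}$ is invertible on $L^1$, $H\ge-c\Delta$ for some $c>0$, zero is
neither an eigenvalue nor a resonance, and $H$ is purely absolutely continuous.
Nevertheless $\limsup_{t\to\infty}t^\delta\|e^{itH}\|_{1\to\infty}=\infty$ for
every $\delta>0$.
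\end{theorem}

To prove Theorem~\ref{thm:main} we sum the Born series of the unbounded and
distant part of $V$, using a theorem of Frazier, Nazarov and
Verbitsky~\cite{FNV} in place of smallness of the Kato norm. The rest of $V$ is
handled by inversion in a Wiener algebra, following the plan of \cite{G1} and
\cite{BG1}. The main new step is to show that, in the whole range $\beta<1$, every
obstruction at positive energy is a rapidly decreasing eigenfunction. Such
eigenvalues can then be moved out of the continuous spectrum.

\subsection{Resolvent Identities}

For $\operatorname{Im}\lambda\ge0$ let $R_0(\lambda)$ be the operator with kernel
$e^{i\lambda|x-y|}/(4\pi|x-y|)$, and put $G=R_0(0)$. If $U\ge0$, then $b(U)$ is the
norm of $GU$ on $L^2(U\,dx)$, by a $TT^*$ argument. The \emph{gauge} of $U$ is the
function $h=\sum_{k\ge0}(GU)^k1$. We quote the following from
\cite[Section~3]{FNV}, where it is proved for all quasi-metric kernels.

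\begin{proposition}\label{prop:FNV}
One has $h\ge e^{cN_U}$ with an absolute constant $c>0$. If $b(U)<1$, then
$h\le e^{CN_U}$, where $C$ depends only on $b(U)$.
\end{proposition}

Let $\Omega_n(V)=\{x:|x|\le n,\ |V(x)|\le n\}$. If $V_1$ is bounded with compact
support, then $V_1\one_{\Omega_n^c}\to0$ in $L^{3/2}$. It follows that
\begin{equation}\label{eq:beta}
\beta(V)=\inf_n b\big(V\one_{\Omega_n(V)^c}\big).
\end{equation}
In particular $|V|\le W$ implies $\beta(V)\le\beta(W)$.

Until the end of Section~\ref{sec:proof}, $V$ satisfies the hypotheses of
Theorem~\ref{thm:main}. Write $V=V_1+V_2$ with $V_1=V\one_{\Omega_n}$ and
$b:=b(V_2)<1$. Put $U=|V_2|$, $d\mu=U\,dx$ and $\omega=\la x\ra^{-2}$. The gauge
$h$ of $U$ satisfies $h\le e^{CN_V}$, so it is finite almost everywhere. Let
$\G=\sum_{k\ge0}(GU)^kG$. This operator has a positive symmetric kernel, and
$h=1+\G U$.

\begin{lemma}\label{lem:major}
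If $f\ge0$ and $\|f/\omega\|_2\le1$, then $\G f\les h$ and
$\|\G f\|_{L^1(\mu)}+\|\G f\|_{L^2(\mu)}\les1$. Moreover
\begin{equation}\label{eq:major}
\|\omega\,\G(x,\cdot)\|_2\les h(x)\qquad\text{and}\qquad\omega h\in L^2 .
\end{equation}
\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality gives $Gf\les\la x\ra^{-1}$. Fix $x_0$ with
$h(x_0)<\infty$. The function $\la x\ra^{-1}$ is at most $1$, belongs to
$L^2(\mu)$, and is bounded by a multiple of $G(x,x_0)$. Apply $\sum(GU)^k$ to it.
We get $\G f\les h$, the $L^2(\mu)$ bound, and
$\int\G f\,d\mu\les\int\G(\cdot,x_0)\,d\mu=h(x_0)-1$. Hence also
$\int hf=\int f+\int\G f\,d\mu\les1$. Both parts of \eqref{eq:major} follow by
duality.
\end{proof}

Since $\|U^{1/2}R_0(\lambda)U^{1/2}\|_{2\to2}\le b<1$, the resolvent
$R_2(\lambda)=(-\Delta+V_2-\lambda^2)^{-1}$ is the sum of its Born series when
$\operatorname{Im}\lambda>0$, see \cite{Ka}. Its kernel is
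\begin{equation}\label{eq:born}
r(\lambda;x,y)=\sum_{k\ge0}(-1)^k\int_{\R^{3k}}e^{i\lambda\Sigma}
\prod_{l=0}^kG(x_l,x_{l+1})\prod_{l=1}^kV_2(x_l)\,dx_1\cdots dx_k,
\end{equation}
where now $x_0=x$, $x_{k+1}=y$ and $\Sigma=\sum_l|x_l-x_{l+1}|$. We use
\eqref{eq:born} to define $R_2(\lambda)$ for real $\lambda$ as well.

Let $\B$ be the Banach algebra of functions
$\hat\nu(\lambda)=\int e^{i\lambda\rho}d\nu(\rho)$, where $\nu$ is a finite measure
on $\R$, normed by the total variation of $\nu$. Then for almost every $(x,y)$,
\begin{equation}\label{eq:rbounds}
\|r(\cdot;x,y)\|_\B\le\G(x,y),\qquad
\|\partial_\lambda r(\cdot;x,y)\|_\B\le\frac{h(x)h(y)}{4\pi}.
\end{equation}
The second bound uses the cancellation found in \cite{RS}. Differentiation inserts
a factor $\Sigma$. Each summand $|x_l-x_{l+1}|$ of $\Sigma$ turns one factor $G$
into $1/4\pi$ and cuts the chain in two. After taking absolute values, the sum
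over all terms is exactly $h(x)h(y)/4\pi$.

Call $\psi$ \emph{rapidly decreasing} if $\la x\ra^M\psi\in L^2$ for all $M$. Let
$F$ be any self-adjoint operator of finite rank whose range consists of such
functions, and put $B=V_1+F$. Then $B=\omega J\omega$, where $J$ is self-adjoint
and is the sum of a bounded function and a finite rank operator on $L^2$. Also
$\|\la x\ra^MB\psi\|_2\le C_M\|\omega\psi\|_2$ for all $M$. Define
$A(\lambda)=J\omega R_2(\lambda)\omega$. If $\operatorname{Im}\lambda>0$ and
$I+A(\lambda)$ is invertible on $L^2$, then
\begin{equation}\label{eq:resid}
(H+F-\lambda^2)^{-1}=R_2(\lambda)-R_2(\lambda)\,\omega\,(I+A(\lambda))^{-1}
J\omega R_2(\lambda).
\end{equation}

Let $\A$ be the space of measurable kernels $k(\lambda;x,y)$ with
\[
\|k\|_\A^2=\iint\|k(\cdot;x,y)\|_\B^2\,dx\,dy<\infty .
\]
The norm of $\B$ is a supremum of pairings with countably many Schwartz functions,
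so it is measurable in $(x,y)$ and obeys Minkowski's integral inequality.
Therefore $\A$ is a Banach algebra under composition of operators at each
$\lambda$. Both $J$ and the elements of $\B$ act boundedly on it. By
\eqref{eq:major} and \eqref{eq:rbounds}, $A$ and $A'=\partial_\lambda A$ belong to
$\A$. By dominated convergence, $A(\lambda)$ is continuous in Hilbert--Schmidt norm
on the closed upper half-plane, and is $C^1$ on $\R$.
Theorem~\ref{thm:main} will follow from the next statement.

\begin{theorem}\label{thm:Fourier}
There are a number $\kappa>0$ and an orthogonal projection $P$ onto the span of
finitely many rapidly decreasing eigenfunctions of $H$, with eigenvalues in
$(0,\kappa)$, for which the following holds. If $F=-\kappa P$, then $I+A(\lambda)$
is invertible for all $\lambda\in\R$, and $(I+A)^{-1}-I\in\A$.
\end{theorem}

Sections~\ref{sec:high} and \ref{sec:low} prove this, treating large and bounded
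$\lambda$ in turn. The remaining three sections contain the proofs of
Theorems~\ref{thm:main}, \ref{thm:iff} and \ref{thm:wire}. Throughout, $\chi$ is a
smooth even function with $\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$, and
$\chi_L=\chi(\cdot/L)$.

\section{The High-Energy Case}\label{sec:high}

Because $\A$ is defined by an integral, a qualitative argument suffices here.

\begin{lemma}\label{lem:high}
For every $F$ as above, $\|(1-\chi_L)A^2\|_\A\to0$ as $L\to\infty$. In particular
$I+A(\lambda)$ is invertible when $\lambda$ is real and $|\lambda|$ is large.
\end{lemma}
\begin{proof}
We have $A^2=J\omega R_2BR_2\omega$. Let $q(\lambda;x,y)$ be the kernel of
$R_2BR_2$, and expand both resolvents by \eqref{eq:born}. For almost every $(x,y)$
this writes $q$ as a countable sum of integrals $\int_{\R^{3k}}e^{i\lambda\Sigma}m$
with $k\ge1$. The densities $m$ do not depend on $\lambda$, and
$\sum\|m\|_1\les h(x)h(y)$ by \eqref{eq:major}.

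In the terms coming from $V_1$, the phase $\Sigma$ is the length of a polygonal
path $x,x_1,\dots,x_k,y$. Its gradient in $x_1$ vanishes only if $x_1$ lies on the
segment joining its two neighbours. In the terms coming from $F$, the phase is the
total length of two paths, each with a free end, and its gradient in a free end is
a unit vector. In both cases $\Sigma$ is smooth with nonzero gradient outside a
closed null set. So the image of $m$ under $\Sigma$ is absolutely continuous, and
$q(\cdot;x,y)$ is the Fourier transform of an $L^1$ function.

Multiplication by $\chi_L$ convolves that function with an approximate identity.
Hence $\|(1-\chi_L)q(\cdot;x,y)\|_\B$ tends to zero, and it is bounded by
$Ch(x)h(y)$. Since $\omega h\in L^2$, dominated convergence completes the proof.
\end{proof}

\section{The Low-Energy Case}\label{sec:low}

On a bounded range of energies we use the Fredholm alternative. At $\lambda=0$
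this is where the spectral hypothesis enters.

\begin{definition}\label{def:res}
Zero is an eigenvalue or a resonance of $H$ if $-\Delta\psi+V\psi=0$ has a
distributional solution $0\ne\psi\in H^1_{loc}$ with $\la x\ra^{-s}\psi\in L^2$ for
all $s>\frac12$.
\end{definition}

For $\lambda\in\R$ let $\Nul_\lambda(F)$ be the space of $\psi$ with
$\omega\psi\in L^2$ and $\psi=-R_2(\lambda)B\psi$. The map
$\psi\mapsto J\omega\psi$ is a bijection from it onto the kernel of $I+A(\lambda)$.
So $I+A(\lambda)$ is invertible exactly when $\Nul_\lambda(F)=0$.

Let $\psi\in\Nul_\lambda(F)$ with $\|\omega\psi\|_2=1$, and put $f=-B\psi$ and
$g=f-V_2\psi$. Then $|\psi|\le\G|f|$. From Lemma~\ref{lem:major} and the absolutely
convergent series \eqref{eq:born} we get, uniformly in $\lambda$,
\begin{equation}\label{eq:apriori}
\psi=R_0(\lambda)g,\qquad
\|\psi\|_{L^2(\mu)}+\|g\|_1+\la G|g|,|g|\ra\les1 .
\end{equation}
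Thus $g\in\dot H^{-1}$, and $(-\Delta+V+F)\psi=\lambda^2\psi$ as distributions.
The number $\la\psi,g\ra=-\la\psi,B\psi\ra-\int V_2|\psi|^2$ is real. As in
Agmon's argument~\cite{Ag}, this gives
\begin{equation}\label{eq:vanish}
0=\operatorname{Im}\la R_0(\lambda)g,g\ra
=\frac{\lambda}{16\pi^2}\int_{S^2}\Big|\int e^{-i\lambda\theta\cdot y}g(y)\,dy
\Big|^2d\theta .
\end{equation}

\subsection{A One-Sided Fundamental Solution}

When $\lambda\neq0$, \eqref{eq:vanish} lets us add any superposition of plane waves
to the kernel of $R_0(\lambda)$ without changing $\psi$. We use this freedom to make
the kernel decay rapidly in one direction. Direction-dependent Green's functions
go back to Faddeev~\cite{Fa}. Our difficulty is that $b$ may be close to $1$,
whereas cancelling the kernel in one direction doubles it in the opposite
direction. The following lemma shows that almost nothing is lost after
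symmetrization. We write $\hat x=x/|x|$.

\begin{lemma}\label{lem:E}
Given $\eps>0$, there are $0<\delta<1$ and $a\in C^\infty([-1,1])$ such that the
functions
\[
E_e(x)=\frac{e^{i|x|}}{4\pi|x|}-\frac{i}{8\pi^2}\int_{S^2}a(e\cdot\theta)
e^{i\theta\cdot x}\,d\theta,\qquad e\in S^2,
\]
have these properties:
\begin{enumerate}
\item[(i)] $|E_e(x)|\le|x|^{-1}$;
\item[(ii)] $|E_e(x)|\le C_M|x|^{-M}$ for all $M\ge1$, if $|\hat x-e|\le\delta$;
\item[(iii)] $|E_e(x)|+|E_{e'}(-x)|\le2(1+\eps)/(4\pi|x|)$, if $|e-e'|\le\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the convex set of smooth nondecreasing $a$ that equal $0$ near $-1$ and
$1$ near $1$. Let $r=|x|$, and let $m(\alpha)$ be the mean of $a(e\cdot\theta)$
over the circle $\theta\cdot\hat x=\cos\alpha$. Integration by parts gives
\begin{equation}\label{eq:E}
4\pi rE_e(x)=\big(1-a(e\cdot\hat x)\big)e^{ir}+a(-e\cdot\hat x)e^{-ir}
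-\int_0^\pi m'(\alpha)e^{ir\cos\alpha}\,d\alpha .
\end{equation}
On each meridian from $\hat x$ to $-\hat x$, the function $e\cdot\theta$ has at
most two intervals of monotonicity. Hence $\int|m'|\le2$ and $4\pi r|E_e|\le4$,
which gives (i). If $\hat x$ is close enough to $e$, the first two terms of
\eqref{eq:E} vanish, and $m'$ vanishes in fixed neighbourhoods of $0$ and $\pi$.
Further integrations by parts then give (ii).

It remains to choose $a$ so that (iii) holds. Put
\[
D_a(r)=\sup_{|x|=r}4\pi r\big(|E_e(x)|+|E_e(-x)|\big).
\]
This is independent of $e$, convex in $a$, and at most $8$. The moduli of the
first two terms of \eqref{eq:E}, taken at $x$ and at $-x$, add up to exactly $2$.
By stationary phase, $D_a(r)\le2+C_ar^{-1/2}$. Directly from the definition of
$E_e$ we also have $D_a(r)\le2+2r\int_{-1}^1a$.

Given $r_0$, we can therefore choose $a$ with small integral, and then $r_1>r_0$,
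so that $D_a\le2+\eps/2$ outside $(r_0,r_1)$. Do this $n$ times with disjoint
intervals, and let $a$ be the average of the $n$ functions. Then
$D_a\le2+\eps/2+6/n\le2+\eps$ everywhere, if $n$ is large. Finally, \eqref{eq:E}
shows that $4\pi r|E_e-E_{e'}|\le C_a|e-e'|$. So (iii) holds for small $\delta$.
\end{proof}

\subsection{Decay at Positive Energies}

\begin{lemma}\label{lem:decay}
Let $\lambda$ range over a compact subset of $\R\setminus\{0\}$. Every
$\psi\in\Nul_\lambda(F)$ lies in the domain of $H$, solves
$(H+F)\psi=\lambda^2\psi$, and satisfies
\[
\|\nabla\psi\|_2+\|\la x\ra^M\psi\|_2\le C_M\|\omega\psi\|_2\qquad\text{for all }M,
\]
with $C_M$ independent of $\lambda$ and $\psi$.
\end{lemma}
\begin{proof}
Normalize $\|\omega\psi\|_2=1$. Choose $\eps$ with $(1+\eps)^2b<1$, apply
Lemma~\ref{lem:E}, and set $c=\delta/2$. By \eqref{eq:apriori} and
\eqref{eq:vanish}, for either sign of $\lambda$,
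\[
\psi(x)=\int k(x,y)g(y)\,dy,\qquad k(x,y)=|\lambda|\,E_{\hat x}\big(|\lambda|(x-y)\big).
\]
Here $|k(x,y)|\le|x-y|^{-1}$. If $|y|\le c|x|$, then (ii) gives
$|k(x,y)|\le C_M|x|^{-M}$. If $|x-y|\le c\max(|x|,|y|)$, then (iii) gives
\begin{equation}\label{eq:sym}
|k(x,y)|+|k(y,x)|\le2(1+\eps)G(x,y).
\end{equation}
Since $\|g\|_1\les1$ and $\|\la y\ra^Mf\|_2\le C_M$, we obtain for $|x|\ge1$ and all
$M$
\begin{equation}\label{eq:point}
|\psi(x)|\le C_M|x|^{-M}+\int_{|y|>c|x|}|k(x,y)|\,|\psi(y)|\,d\mu(y).
\end{equation}

Fix $M\ge1$. For $L>R\ge1$ put $w=\min(|x|,L)^M$ and
$u=w|\psi|\one_{\{|x|>R\}}$, so that $u\in L^2(\mu)$. Multiply \eqref{eq:point},
with $M+1$ in place of $M$, by $w$. The region $c|x|<|y|\le R$ contributes at most
$4\pi(R/c)^MGU|\psi|$. Hence, for $|x|>R$,
\[
u(x)\le u_0(x)+\int_{|y|>c|x|}\frac{w(x)}{w(y)}\,|k(x,y)|\,u(y)\,d\mu(y),
\]
where $\|u_0\|_{L^2(\mu)}\le C_{M,R}$ uniformly in $L$.

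Pair this inequality with $u$ in $L^2(\mu)$. Choose $0<c'\le c$, depending on $M$,
so that $w(x)/w(y)\le1+\eps$ on the symmetric set
$\{|x-y|\le c'\max(|x|,|y|)\}$. By \eqref{eq:sym}, that set contributes at most
$(1+\eps)^2b\|u\|_{L^2(\mu)}^2$. On the rest of the region $|y|>c|x|$ we have
$w(x)/w(y)\le c^{-M}$ and $|k(x,y)|\le(c')^{-1}|x|^{-1/2}|y|^{-1/2}$. The
Cauchy--Schwarz inequality now gives
\[
\|u\|_{L^2(\mu)}^2\le C_{M,R}\|u\|_{L^2(\mu)}
+\Big((1+\eps)^2b+C_M\int_{|x|>R}\frac{d\mu}{|x|}\Big)\|u\|_{L^2(\mu)}^2 .
\]
Fix $R$ so large that the bracket is less than $1$, and let $L\to\infty$. We
conclude that $\|\la x\ra^M\psi\|_{L^2(\mu)}\le C_M$ for all $M$. The same holds in
$L^1(\mu)$, because $\la x\ra^{-1}\in L^2(\mu)$.

The norm of $\la x\ra^M|x-y|^{-1}$ in $L^2(\{|x|<|y|/c\},dx)$ is
$O(\la y\ra^{M+1/2})$. So \eqref{eq:point} and Minkowski's inequality give
$\|\la x\ra^M\psi\|_2\le C_M$, the unit ball being controlled by the normalization.
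Finally $(1-\Delta)\psi=g+(1+\lambda^2)\psi$ is bounded in $H^{-1}$, so $\psi$ is
bounded in $H^1$. An $H^1$ solution of the distributional equation belongs to the
domain of the form sum.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Fourier}}

First take $F=0$. If $\psi\in\Nul_0(0)$, then $\psi=Gg$ with
$g\in L^1\cap\dot H^{-1}$. Hence $\psi\in\dot H^1$, and $\la x\ra^{-s}\psi\in L^2$
for $s>\frac12$. By hypothesis $\psi=0$. Continuity of $A$ and
Lemma~\ref{lem:high} now confine the $\lambda$ with $\Nul_\lambda(0)\ne0$ to a
compact subset of $\R\setminus\{0\}$.

By Lemma~\ref{lem:decay}, the spaces $\Nul_\lambda(0)$ with $\lambda>0$ are
mutually orthogonal in $L^2$, and the unit vectors in their union form a precompact
set. So their span has finite dimension. The same is true for $\lambda<0$. Let $X$
be the span of all the $\Nul_\lambda(0)$. It has a finite orthonormal basis of
rapidly decreasing eigenfunctions $\psi_j$ of $H$, with eigenvalues
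$\lambda_j^2>0$. Let $P$ be the orthogonal projection onto $X$, choose $\kappa>0$
larger than every $\lambda_j^2$, and from now on let $F=-\kappa P$.

Suppose $\psi\in\Nul_\lambda(F)$ with $\lambda\ne0$. By Lemma~\ref{lem:decay} it is
an eigenfunction of $H+F$ with positive eigenvalue, or zero. The space $X$ reduces
$H+F$, which is negative there, so $P\psi=0$. But then $B\psi=V_1\psi$, so
$\psi\in\Nul_\lambda(0)\subset X$. Hence $\psi=0$.

Suppose next that $\psi\in\Nul_0(F)$. Then $\psi\in\dot H^1$ and
$(-\Delta+V)\psi=\kappa P\psi$. The form of $H$ is continuous on $\dot H^1$, and
$\psi_j\in H^1\cap L^{6/5}$. We may therefore test the equations for $\psi$ and
$\psi_j$ against each other, and we find
$\kappa\la\psi,\psi_j\ra=\lambda_j^2\la\psi,\psi_j\ra$. So again $P\psi=0$, and
$\psi\in\Nul_0(0)=0$.

Thus $I+A(\lambda)$ is invertible for all real $\lambda$. By Lemma~\ref{lem:high},
choose $L$ so that $T=(1-\chi_L)A^2$ has $\|T\|_\A<1$. The identity
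$(I+A)(I-A)=I-T-\chi_LA^2$ gives
\[
(I+A)^{-1}=\big[I-A+\chi_L(I+A)^{-1}A^2\big](I-T)^{-1}.
\]
The last factor lies in $I+\A$. The term $\chi_L(I+A)^{-1}A^2$ is a compactly
supported $C^1$ function with values in the Hilbert--Schmidt operators. Its kernel
therefore belongs to $H^1(\R;L^2(\R^6))=L^2(\R^6;H^1(\R))$. This space is contained
in $\A$, because $H^1(\R)$ embeds in $\B$ by Plancherel's theorem. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use Stone's formula in the following form. Let $\tilde H$ be self-adjoint.
Suppose that $\Phi(\lambda)=\la(\tilde H-\lambda^2)^{-1}f,g\ra$ extends
continuously from the upper half-plane to each point of $\R$, with boundary value
$\hat\nu\in\B$. Then the spectral measure of the pair $f,g$ has no atom at zero,
and its density at $\lambda^2>0$ is $(\Phi(|\lambda|)-\Phi(-|\lambda|))/2\pi i$.
For $\operatorname{Re}z>0$, Fubini's theorem gives
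\begin{equation}\label{eq:stone}
\begin{aligned}
\la e^{-z\tilde H}\one_{[0,\infty)}(\tilde H)f,g\ra
&=\frac1{\pi i}\int_\R e^{-z\lambda^2}\lambda\,\Phi(\lambda)\,d\lambda\\
&=(4\pi z)^{-\frac32}\int_\R4\pi\rho\,e^{-\rho^2/4z}\,d\nu(\rho).
\end{aligned}
\end{equation}
If also $\Phi'\in\B$, the modulus is at most $4\pi|4\pi z|^{-3/2}\|\Phi'\|_\B$.

Take $\tilde H=H-\kappa P$ from Theorem~\ref{thm:Fourier}, and write
$(I+A)^{-1}=I+S$. Then $S\in\A$ and $S'=-(I+S)A'(I+S)\in\A$. Let $f,g\in L^2$ have
compact support, and put $a_f(\lambda;x)=\omega(x)R_2(\lambda)f(x)$. By
\eqref{eq:major}, \eqref{eq:rbounds} and Minkowski's inequality,
\[
\Big(\int\|a_f(\cdot;x)\|_\B^2+\|\partial_\lambda a_f(\cdot;x)\|_\B^2\,dx\Big)^{1/2}
\les\|hf\|_1 .
\]
The identity \eqref{eq:resid} shows that $\Phi$ extends continuously to $\R$, where
\[
\Phi=\la R_2f,g\ra-\int a_{\bar g}\,(I+S)Ja_f\,dx .
\]
Hence $\Phi\in\B$. The product rule and \eqref{eq:rbounds} give
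$\|\Phi'\|_\B\les\|hf\|_1\|hg\|_1$.

It follows that $\tilde H$ is purely absolutely continuous on $[0,\infty)$. Its
negative spectrum is discrete and bounded, since $B$ is bounded and is form compact
relative to $-\Delta+V_2\ge0$. It does not accumulate at zero, since $I+A(\lambda)$
is invertible near $\lambda=0$. So the negative spectral subspace has finite
dimension. It contains the range of $P$, and on its orthogonal complement
$\tilde H=H$. Therefore $P_{ac}(H)=\one_{[0,\infty)}(\tilde H)$. Letting $z\to-it$
in \eqref{eq:stone}, we obtain
\[
|\la e^{itH}P_{ac}(H)f,g\ra|\les|t|^{-\frac32}\|hf\|_1\|hg\|_1 .
\]
A bounded sesquilinear form on $L^1(h\,dx)$ has a kernel bounded by a multiple of
$h(x)h(y)$. Since $h\le e^{CN_V}$, this is \eqref{eq:main}. \qed

\begin{corollary}\label{cor:endpoint}
Let $V\in L^p\cap L^{3/2}$, $1\le p<\frac32$, and let zero be neither an eigenvalue
nor a resonance. For each $2\le s<\infty$, the operator $e^{itH}P_{ac}(H)$ maps
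$L^1\cap L^{s'}$ to $L^\infty+L^s$ with norm $O(|t|^{-3/2})$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} applies, so it suffices to show $e^{CN_V}\in L^\infty+L^s$.
The part of $V$ where $|V|\le1$ has finite Kato norm, by H\"older's inequality. The
remainder $V'$ lies in $L^1\cap L^{3/2}$. Splitting $|x|^{-1}$ at $|x|=1$ and using
Young's inequality gives $\|N_{V'}\|_k\les k^{1/3}$ for $k\ge4$. Expanding the
exponential, we see that $e^{aN_{V'}}$ is integrable on $\{N_{V'}>1\}$ for every
$a>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:iff}}

The first assertion follows from Theorem~\ref{thm:main} and \eqref{eq:beta}. For the
converse, we compute the dispersive constant of an attractive potential exactly.
The passage between real and imaginary time by the Phragm\'en--Lindel\"of theorem
is familiar from heat kernel theory; see \cite{CS}.

\begin{proposition}\label{prop:attractive}
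Let $U\ge0$ have $b(U)\le1$ and gauge $h$, and let $H=-\Delta-U$. For nonzero
$f,g\ge0$ in $L^2$ with compact support,
\begin{equation}\label{eq:exact}
\sup_{t\in\R}\,(4\pi|t|)^{\frac32}|\la e^{itH}f,g\ra|=\int hf\int hg ,
\end{equation}
where both sides may be infinite. Moreover
$\|e^{itH}\|_{1\to\infty}\les|t|^{-3/2}$ if and only if $\|U\|_\K<\infty$ and
$b(U)<1$.
\end{proposition}

Since $h\ge e^{cN_U}$, this shows that the exponential weight in \eqref{eq:main}
is needed.

\begin{proof}
Let $H_\theta=-\Delta-\theta U$, $0<\theta<1$. The Born series gives
$\la(H_\theta-\lambda^2)^{-1}f,g\ra=\int e^{i\lambda\rho}d\nu_\theta(\rho)$, where
$\nu_\theta$ is a positive measure on $[0,\infty)$ that increases with $\theta$. It
is finite, because $Gf,Gg\in\dot H^1\subset L^2(U\,dx)$. By the computation
following \eqref{eq:rbounds},
\[
\sup_{\theta<1}\int4\pi\rho\,d\nu_\theta=\int hf\int hg .
\]
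Put $\Psi(z)=(4\pi z)^{3/2}\la e^{-zH}f,g\ra$. For $\operatorname{Re}z>0$,
\eqref{eq:stone} and strong resolvent convergence give
\[
\Psi(z)=\lim_{\theta\uparrow1}\int4\pi\rho\,e^{-\rho^2/4z}\,d\nu_\theta .
\]
So $|\Psi|\le\int hf\int hg$, and by monotone convergence $\Psi(z)$ tends to this
value as $z\to+\infty$. The function $\Psi$ is holomorphic in the right half-plane,
continuous up to the boundary, and $O(|z|^{3/2})$. By the Phragm\'en--Lindel\"of
theorem, the supremum of $|\Psi|$ equals its supremum on the imaginary axis. This
proves \eqref{eq:exact}.

Thus the dispersive estimate holds exactly when $h\in L^\infty$. That this is
equivalent to the two stated conditions is shown in \cite{FNV}, as follows. One
direction is Proposition~\ref{prop:FNV}. Conversely, if $h\in L^\infty$, then
\[
N_U/4\pi\le G(Uh)=h-1\le(1-\|h\|_\infty^{-1})h\quad\text{a.e.}
\]
As $N_U$ is lower semicontinuous, it is bounded everywhere. Schur's test gives
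$b(U)\le1-\|h\|_\infty^{-1}$.
\end{proof}

Now suppose that \eqref{eq:cond} fails. We claim that there are $0\le U\le W$ and
$Y=\gamma e^{-|x|}$, with $\gamma>0$, such that
\begin{equation}\label{eq:U}
b(U+Y)\le1,\qquad\text{and either }\|U\|_\K=\infty\text{ or }b(U)=1 .
\end{equation}
Write $\Omega_n=\Omega_n(W)$. If $\beta(W)<1$, then $\|W\|_\K=\infty$, and we take
$U=W\one_{\Omega_n^c}$ with $n$ large and $\gamma$ small.

If $\beta(W)\ge1$, fix $\gamma$ with $b(Y)<1$. Starting from $U_1=0$, we construct
an increasing sequence $U_j\le W$, each vanishing outside some $\Omega_m$, with
$b(U_j+Y)<1$ and $b(U_j)\ge1-1/j$. Its limit satisfies \eqref{eq:U}.

Let $U_{j-1}$ be given. By \eqref{eq:beta} and monotone convergence, for each $n$
there is a function $0\le Z_n\le W\one_{\Omega_n^c}$, vanishing outside some
$\Omega_m$, with $b(Z_n)=1-1/j$. Let $S_n$ and $K$ be the positive operators on
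$\dot H^1$ whose quadratic forms are $\int Z_n|u|^2$ and $\int(U_{j-1}+Y)|u|^2$.
Then $K$ is compact and $\|K\|<1$. The $S_n$ are uniformly bounded and their forms
tend to zero on $C_c^\infty$, so $S_n\to0$ strongly. Hence
$\|S_nK\|=\|KS_n\|\to0$. For large $k$ we therefore have
\[
\limsup_{n\to\infty}\|K+S_n\|^k=\limsup_{n\to\infty}\|(K+S_n)^k\|
\le\|K\|^k+(1-1/j)^k<1 .
\]
So $U_j=U_{j-1}+Z_n$ has the required properties when $n$ is large. This proves
the claim.

Let $V=-U$, so that $Q(u):=\int|\nabla u|^2+V|u|^2\ge\int Y|u|^2$. If $\psi$ is a
solution as in Definition~\ref{def:res}, testing its equation against
$\chi_R(|x|)^2\psi$ gives
\begin{equation}\label{eq:cut}
Q(\chi_R\psi)=\int|\nabla\chi_R|^2|\psi|^2\longrightarrow0\qquad(R\to\infty).
\end{equation}
Hence $\psi=0$, and zero is neither an eigenvalue nor a resonance. For
$f\in C_c^\infty$ and $\operatorname{Im}\lambda>0$, the Born series is dominated by
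its value at zero energy:
\[
|\la(H_\theta-\lambda^2)^{-1}f,f\ra|\le\sum_{k\ge0}\theta^k\la(GU)^kG|f|,|f|\ra
=\sup_{0\neq u\in\dot H^1}\frac{|\la|f|,u\ra|^2}{\int|\nabla u|^2-\theta U|u|^2}
\le\int\frac{|f|^2}Y .
\]
This bound passes to the limit $\theta\uparrow1$, so $H$ is purely absolutely
continuous. By \eqref{eq:U} and Proposition~\ref{prop:attractive},
\eqref{eq:disp} fails. \qed

\section{Proof of Theorem~\ref{thm:wire}}

The potential is built from long, weak, oscillating wires. Oscillation at twice
the wave number is the device of Wigner and von Neumann, and concentration along a
line was used by Ionescu and Jerison~\cite{IJ}. Duyckaerts~\cite{Du} used
quasimodes to disprove dispersive bounds for a different class of potentials.

\begin{lemma}\label{lem:wire}
Given $0<\eps<1$, there is an integer $n$ with the following property. For every
$M$ and all sufficiently large $\ell$, there are $k\in(0,1)$ and nonzero real
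$V,u\in C_c^\infty(\{|x|<\ell^2\})$ such that
\begin{gather*}
|V|\le1,\qquad\|V\|_\K\le4\pi(1+\eps),\qquad\|(GV)^n\|_{\infty\to\infty}\le\tfrac14,\\
\|(-\Delta+V-k^2)u\|_2\le\ell^{-M}\|u\|_2 .
\end{gather*}
\end{lemma}
\begin{proof}
Write $x=(x',z)\in\R^2\times\R$, and let $[\,\cdot\,]$ denote the mean of a periodic
function. Choose a smooth, even, $\pi$-periodic function $v$, vanishing near
$\pi/2$, with
\[
[v\cos^2]=-1,\qquad[\,|v|\,]<1+\eps,\qquad|[v]|<1 .
\]
For this, take a narrow negative bump at $0$ with mean $-1$, add narrow positive
bumps close to $\pm\pi/2$ with total mean $\eps/2$, and normalize. Fix
$0<\alpha<\frac12$ so small that $\gamma=\frac{1+\alpha}{1-\alpha}$ satisfies
$\gamma[\,|v|\,]<1+\eps$ and $\gamma|[v]|<1$. Let $\phi\ge0$ be smooth, supported
in the unit disc, with integral $1$. Put
\[
k=1-\ell^{\alpha-1},\qquad L=\ell^{1+\alpha},\qquad\Lambda=(1-\alpha)\log\ell,\qquad
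a(z)=\la z/\ell\ra^{-m}\chi_{3L}(z),
\]
where $m$ is fixed with $\alpha m>M+2$. Implicit constants may depend on $m$, but
not on $\ell$. Define
\[
\sigma=-\phi(x')a(z)v(z)\cos z,\qquad
\Gamma(x)=\chi_\ell(|x|)\frac{\cos k|x|}{4\pi|x|},\qquad u=\Gamma*\sigma .
\]

\emph{The potential.} We have $-v(z)\cos z=\sum_{j\ \mathrm{odd}}s_je^{ijz}$, with
rapidly decreasing coefficients and $s_{\pm1}=1$. Let $|x'|\le1$ and $|z|\le2L$.
In the convolution defining $u$, write the argument of $\Gamma$ as $(y',t)$, so
that $|y'|\le2$ and $|t|\le2\ell$. The range $|t|\le1$ contributes $O(a(z))$.
Elsewhere $\Gamma(y',t)=\Gamma(0,t)+O(t^{-2})$ and
$a(z-t)=a(z)(1+O(|t|/\ell))$. Therefore
\[
\frac{u(x)}{a(z)}=\sum_j\frac{s_je^{ijz}}{4\pi}\int_1^\infty\chi_\ell(t)
\frac{\cos(j-k)t+\cos(j+k)t}{t}\,dt+O(1).
\]
The integral $\int_1^\infty\chi_\ell(t)t^{-1}\cos\tau t\,dt$ is $O(1)$ for
$|\tau|\ge1$, and is $\Lambda+O(1)$ for $|\tau|=1-k$. Hence
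\[
u(x)=\frac{a(z)}{2\pi}\big(\Lambda\cos z+O(1)\big),\qquad|x'|\le1,\ |z|\le2L .
\]
In particular $\|u\|_2\ge1$. Since $\cos z$ is bounded away from zero on the
support of $v$, the function $u$ does not vanish on the support of
$\chi_L(z)\sigma$. So we may define a smooth potential, zero off that support, by
\[
V=-\chi_L(z)\frac\sigma u=v(z)Y(x)\big(1+O(\Lambda^{-1})\big),\qquad
Y=\frac{2\pi}\Lambda\phi(x')\chi_L(z).
\]
For a bounded periodic function $p\ge0$, integration in $z$ gives
\[
\|p(z)Y\|_\K\le\frac{2\pi}\Lambda\big(2[p]\log L+O(1)\big)=4\pi\gamma[p]+o(1).
\]
This proves the stated bounds on $|V|$ and $\|V\|_\K$.

\emph{The quasimode.} We have $(-\Delta-k^2)\Gamma=\delta_0+q$, where
$-4\pi rq=\chi_\ell''(r)\cos kr-2k\chi_\ell'(r)\sin kr$ and $r=|x|$. Thus
\[
(-\Delta+V-k^2)u=(1-\chi_L(z))\sigma+q*\sigma .
\]
The first term has $L^2$ norm $O(L^{1/2}\ell^{-\alpha m})$. For the second, use
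Plancherel's theorem. If $|\xi|\ge(1+k)/2$, then
$\ell(|\xi|-k)\ge\ell^\alpha/2$, so
$\hat q(\xi)=4\pi|\xi|^{-1}\int_0^\infty rq\sin(r|\xi|)\,dr$ is smaller than any
power of $\ell$. If $|\xi|\le(1+k)/2$, then $\ell|\xi_3-j|\ge\ell^\alpha/2$ for all
odd $j$. Since $\|a^{(i)}\|_1\les\ell^{1-i}$ for each $i$, now $\hat\sigma(\xi)$ is
smaller than any power of $\ell$. Also $\|q\|_1+\|\sigma\|_2\les\ell$. So
$\|q*\sigma\|_2$ is smaller than any power of $\ell$, as required.

\emph{Zero energy.} Write $v=[v]+p'$ with $p$ periodic. If $\|f\|_\infty\le1$, then
$g=GVf$ satisfies $|g|\le2$ and $|\nabla g|\les\Lambda^{-1}$. Integration by parts
in $y_3$ gives
\[
|G(p'Yg)(x)|=\Big|\int p(y_3)\,\partial_{y_3}\big(G(x,y)Y(y)g(y)\big)\,dy\Big|
\les\Lambda^{-1}.
\]
Consequently $(GV)^2=[v]GY\,GV+o(1)$ in operator norm on $L^\infty$, and
$\|[v]GY\|\le\gamma|[v]|+o(1)$. For fixed $n$ it follows that
$\|(GV)^n\|\le2(\gamma|[v]|)^{n-1}+o(1)$. This is at most $\frac14$ for an $n$
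that depends only on $v$ and $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wire}]
We may assume $\eps<1$. Apply the lemma with $\eps/2$, $M=j^2$ and
$\ell=\ell_j\ge2^j$. Rescale the resulting potential by
$V\mapsto r_j^2V(r_j(x-x_j))$, where $r_j=\ell_j^{-j}$. This preserves the Kato
norm and the norm of $(GV)^n$. We obtain $V_j$ and $u_j$, supported in a ball $B_j$
with centre $x_j$ and radius $\ell_j^{j+2}$, and numbers $k_j$ with
\begin{equation}\label{eq:quasi}
\|(-\Delta+V_j-k_j^2)u_j\|_2\le\ell_j^{-j^2}\|u_j\|_2 .
\end{equation}
Let $V=\sum V_j$, with centres to be chosen far apart. For $q>\frac32$ the norms
$\|V_j\|_q\les r_j^{2-3/q}\ell_j^4$ are summable.

Given $0<\eta<\eps/2$, let $B_j^*\supset B_j$ be a concentric ball outside which
$G|V_j|\le2^{-j}\eta$. Require the $B_j^*$ to be disjoint. Then
$\|V\|_\K<4\pi(1+\eps)$. On $L^\infty(\bigcup B_j)$, the operator $GV$ is within
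$\eta$ of the direct sum of the operators $\one_{B_j}GV_j$. For small $\eta$ its
$n$th power therefore has norm at most $\frac12$. Hence
$\|(GV)^i\|_{\infty\to\infty}\les\theta^i$ for some $\theta<1$, and by duality
$I+VG$ is invertible on $L^1$.

The operator $GV$ is also bounded and self-adjoint on $\dot H^1$. For
$u\in C_c^\infty$,
\[
\la(GV)^{i+1}u,u\ra_{\dot H^1}=\int V\bar u\,(GV)^iu=O(\theta^i).
\]
By the spectral theorem its norm on $\dot H^1$ is at most $\theta$, so
$H\ge-(1-\theta)\Delta$. Then \eqref{eq:cut} excludes an eigenvalue or resonance
at zero.

The same reasoning applies to each $V_j$. As $V_j\in C_c^\infty$, the classical
limiting absorption principle and the absence of positive eigenvalues~\cite{Ag}
give
\[
M_j:=1+\sup_{\operatorname{Im}\lambda\ge0}
\|(I+R_0(\lambda)V_j)^{-1}\|_{L^2(B_j)\to L^2(B_j)}<\infty .
\]
These numbers do not depend on the centres. Put
$c_{ij}=|B_i|^{1/2}|B_j|^{1/2}/\operatorname{dist}(B_i,B_j)$. Choosing the centres
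successively, we can also arrange that
\[
\sum_{i\ne j}M_ic_{ij}\le\frac12,\qquad
\sum_j\frac{M_j|B_j|^{1/2}}{\operatorname{dist}(0,B_j)}<\infty .
\]
Let $f\in C_c^\infty$, $\operatorname{Im}\lambda>0$ and
$\psi=(H-\lambda^2)^{-1}f$. From $\psi=R_0(\lambda)(f-V\psi)$ we get
\[
\|\psi\|_{L^2(B_i)}\le M_i\|G|f|\|_{L^2(B_i)}
+\sum_{j\ne i}M_ic_{ij}\|\psi\|_{L^2(B_j)} .
\]
So $\sup_i\|\psi\|_{L^2(B_i)}$ is bounded uniformly in $\lambda$, and hence so is
\[
|\la\psi,f\ra|\le\la G|f|,|f|\ra+\sum_j\|\psi\|_{L^2(B_j)}\|G|f|\|_{L^2(B_j)} .
\]
Thus $H$ is purely absolutely continuous.

Finally, let $t_j=\frac12\ell_j^{j^2}$. Since $V=V_j$ on $B_j$, \eqref{eq:quasi}
and Duhamel's formula give
\[
|\la e^{it_jH}u_j,u_j\ra|\ge\tfrac12\|u_j\|_2^2\ge\tfrac12|B_j|^{-1}\|u_j\|_1^2 .
\]
As $|B_j|\les\ell_j^{3j+6}$, we have $t_j^\delta\|e^{it_jH}\|_{1\to\infty}\to\infty$
for every $\delta>0$.
\end{proof}

\end{document}
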